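\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bonds}{\mathbf{B}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Haag duality for cones in the toric code\\ from Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of Naaijkens' theorem that the ground state representation of the toric code satisfies Haag duality for every cone. The commutants of the algebras of a cone and of its complement are shown to commute with each other, by comparing two expansions in the basis of excitations term by term. Neither modular theory nor a commutation theorem is used. The argument also identifies all sets of bonds for which duality holds, and we include a short derivation of the distal split property.
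\end{abstract}

\section{Introduction}
Kitaev's toric code~\cite{Kitaev} is the basic example of a quantum spin system with anyonic excitations. On the infinite plane these can be described as superselection sectors localized in cones~\cite{Naa11}. To a region $\Lambda$ one associates the von Neumann algebra $\mc{R}_\Lambda$ that its observables generate in the ground state representation, and the sector theory takes its simplest form under \emph{Haag duality}, $\mc{R}_\Lambda = \mc{R}_{\Lambda^c}'$. Naaijkens proved this identity for all cones~\cite[Thm.~3.1]{Naa12}. He also constructed a Type~I factor between the algebras of two nested cones with separated boundaries, which is the \emph{distal split property}. The purpose of this note is to give a simpler proof of the duality theorem.

The original proof reduces both algebras to the subspace $\overline{\mc{R}_\Lambda\Omega}$, where $\Omega$ is the ground state vector. It then shows that a certain real-linear subspace is dense there, applies a commutation theorem of Rieffel and van Daele~\cite{RvD}, and lifts the result back to the whole Hilbert space. This scheme has been carried over to abelian quantum doubles~\cite{FN}, to the toric code with a boundary~\cite{Wallick}, to the color code~\cite{CJT} and to a large class of tensor network states~\cite{OPR}; see also~\cite{KO}. Two other routes have appeared recently. Naaijkens, Penneys and Wallick apply Tomita--Takesaki theory to boundary algebras~\cite{NPW}. Liu and van Luijk characterize duality by the decay of a conditional mutual information, using a duality formula for conditional entropy and approximate Petz recovery~\cite{LvL}. These methods reach far beyond the toric code, but each rests on a substantial operator algebraic result.

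For the toric code no such result is needed. Duality says that every $X \in \mc{R}_{\Lambda^c}'$ commutes with every $Y \in \mc{R}_\Lambda'$, and it suffices to test this in the ground state. We expand $(\Omega, XY\Omega)$ and $(\Omega, YX\Omega)$ in the orthonormal basis labelled by configurations of excitations. A configuration contributes only if it can be created from inside the cone and also from outside, and in that case its contributions to the two sums are equal.

The model for this computation is the classical proof that the left and right regular representations of a discrete group generate each other's commutants, which goes back to Murray and von Neumann~\cite{MvN}. Detecting excitations by stabilizers, and moving strings from one side of the boundary to the other, are ideas from~\cite[Lemmas~3.6 and~3.8]{Naa12}; they are related to the cleaning lemma for stabilizer codes~\cite{BT}. What we add is that, together with Parseval's identity, they give duality directly on the full Hilbert space. The reduction, the density lemma, the commutation theorem and the lifting step all drop out. We do not even use that the ground state is pure.

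Section~\ref{sec:model} describes the model and the basis of excitations, and Section~\ref{sec:haag} proves Haag duality. Section~\ref{sec:split}, which is not needed for that proof, treats the distal split property.

\section{The model}\label{sec:model}
Let $\bonds$ be the set of bonds of the square lattice $\mathbb{Z}^2$. We regard bonds as closed unit segments and plaquettes as closed unit squares. Each bond $j$ carries a copy of $M_2(\mathbb{C})$, with Pauli matrices $\sigma^x_j$ and $\sigma^z_j$. For $\Gamma \subset \bonds$, let $\alg{A}(\Gamma)$ be the $C^*$-tensor product of the copies with $j \in \Gamma$, and put $\Gamma^c = \bonds \setminus \Gamma$.

A \emph{site} is a vertex or a plaquette. To a vertex $s$ and a plaquette $p$ belong the star and plaquette operators
\[
S_s = \prod_{j \ni s} \sigma^x_j, \qquad S_p = \prod_{j \subset p} \sigma^z_j ,
\]
which are commuting self-adjoint unitaries. The ground state $\omega$ is the state of $\alg{A}(\bonds)$ with $\omega(S_u) = 1$ for all sites $u$~\cite{AFH}. Let $(\pi,\mc{H},\Omega)$ be its GNS representation, with inner product linear in the second variable. We put $\mc{R}_\Gamma = \pi(\alg{A}(\Gamma))''$ and omit $\pi$ from now on. Since $\|S_u\Omega - \Omega\|^2 = 2 - 2\omega(S_u) = 0$, every $S_u$ fixes $\Omega$.

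Our cones are exactly those of~\cite{Naa12}.

\begin{definition}
Let $C \subset \mathbb{R}^2$ be an open sector with apex in $\mathbb{Z}^2$ and opening angle in $(0,\pi)$. The set $\Lambda$ of bonds that meet $C$ is called a \emph{cone}.
\end{definition}

Write $\mc{P}_\Gamma$ for the group generated by $-I$ and the $\sigma^x_j, \sigma^z_j$ with $j \in \Gamma$, and call the elements of $\mc{P}_\bonds$ \emph{monomials}. Monomials are unitary, have square $\pm I$, and pairwise commute or anti-commute. The span of $\mc{P}_\Gamma$ is dense in $\alg{A}(\Gamma)$, and $\mc{P}_\bonds = \mc{P}_\Gamma \mc{P}_{\Gamma^c}$.

For a monomial $F$, let $\partial F$ be the set of sites $u$ for which $S_u$ anti-commutes with $F$. This is the set of excitations of $F\Omega$:
\begin{equation}\label{eq:eigen}
S_u F\Omega = -F\Omega \quad (u \in \partial F), \qquad S_u F\Omega = F\Omega \quad (u \notin \partial F).
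\end{equation}
The set $\partial \sigma^z_j$ consists of the two endpoints of $j$, the set $\partial\sigma^x_j$ consists of the two plaquettes containing $j$, and $\partial(FG)$ is the symmetric difference of $\partial F$ and $\partial G$. Hence $\partial F$ always consists of an even number of vertices and an even number of plaquettes. A \emph{string operator} is the product of the $\sigma^z_j$ along a path of the lattice, or of the $\sigma^x_j$ over the bonds crossed by a path of the dual lattice. If the path runs from $u$ to $v \neq u$, its string operator $F$ has $\partial F = \{u,v\}$.

The following fact is standard.

\begin{lemma}\label{lem:basis}
Let $F$ and $G$ be monomials. If $\partial F \neq \partial G$ then $F\Omega \perp G\Omega$, and if $\partial F = \partial G$ then $F\Omega = \pm G\Omega$. In particular, $\mc{H}$ has an orthonormal basis of vectors of the form $F\Omega$.
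\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:eigen}. For the second, write $G^*F = \pm \prod_{j \in \xi}\sigma^z_j \prod_{j \in \eta}\sigma^x_j$ with $\xi,\eta \subset \bonds$ finite. Since $\partial(G^*F)$ is empty, each vertex lies on an even number of bonds of $\xi$, so $\xi$ decomposes into simple loops. The product of the $\sigma^z_j$ along such a loop is the product of the $S_p$ that it encloses. In the same way $\eta$ decomposes into dual loops, which give products of star operators. Thus $G^*F\Omega = \pm\Omega$. The last claim follows because $\Omega$ is cyclic.
\end{proof}

\section{Haag duality}\label{sec:haag}
We now come to the main result, Theorem~3.1 of~\cite{Naa12}.

\begin{theorem}\label{thm:dual}
For every cone $\Lambda$ we have $\mc{R}_\Lambda = \mc{R}_{\Lambda^c}'$.
\end{theorem}

The proof joins excitations in pairs by strings that stay on one side of the boundary. Some care is needed, because a narrow cone can be disconnected near its apex. The appropriate notion is the following.

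\begin{definition}
For $\Gamma \subset \bonds$, let $\mc{G}(\Gamma)$ be the graph whose nodes are all vertices of $\mathbb{Z}^2$ and whose edges are the bonds in $\Gamma$. Let $\widehat{\mc{G}}(\Gamma)$ be the graph whose nodes are all plaquettes, two being adjacent if they share a bond in $\Gamma$. We call $\Gamma$ \emph{essentially connected} if each of these two graphs has at most one infinite component.
\end{definition}

The shape of a cone enters only through the next lemma.

\begin{lemma}\label{lem:geometry}
A cone $\Lambda$ and its complement are essentially connected.
\end{lemma}
\begin{proof}
Place the apex of the sector $C$ at the origin.

\emph{The graph $\mc{G}(\Lambda)$.} The boundary of $[-n,n]^2$ meets $C$ in a single arc, and the vertices on this arc are connected along it. For large $n$, a bond near the bisector of $C$ joins the $n$-th arc to the next. So one component contains all but finitely many vertices in $C$. A bond of $\Lambda$ with no endpoint in $C$ meets both bounding rays, and only finitely many bonds do so. This component therefore contains all but finitely many edges.

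\emph{The graph $\widehat{\mc{G}}(\Lambda)$.} If a plaquette has a side in $\Lambda$, its interior meets $C$. The interiors of two such plaquettes are joined by a segment in $C$, which can be chosen to avoid all vertices. Every bond that it crosses is in $\Lambda$, so all edges lie in one component.

\emph{The two graphs of $\Lambda^c$.} Fix a plaquette $p_0 \subset -C$ and let $j \in \Lambda^c$. A line separates the convex sets $j$ and $C$, and since $C$ is invariant under dilations we may take it through the origin. This gives a closed half-plane $H$ that misses $C$ and contains $j$ and $-C$. It also contains one of the two plaquettes adjacent to $j$. Now any two points $v,v'$ of a half-plane are joined inside it by one of the two axis-parallel L-shaped paths, because the corners $w,w'$ of these paths satisfy $w + w' = v + v'$. Apply this to the vertices in $H$, and to the centres of the plaquettes contained in $H$, which are the dual lattice points in a translate of $H$. We find that $j$ is connected to the corners of $p_0$ in $\mc{G}(\Lambda^c)$, and to $p_0$ in $\widehat{\mc{G}}(\Lambda^c)$. In each graph all edges thus lie in one component.
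\end{proof}

Next we show that an operator commuting with everything outside $\Gamma$ can only create excitations that a monomial in $\Gamma$ can create.

\begin{lemma}\label{lem:parity}
Let $\Gamma$ be essentially connected, let $X \in \mc{R}_{\Gamma^c}'$, and let $\psi = F\Omega$ with $F$ a monomial. If $(\psi, X\Omega) \neq 0$ or $(\Omega, X\psi) \neq 0$, then $\psi = a\Omega$ for some $a \in \mc{P}_\Gamma$.
\end{lemma}
\begin{proof}
Replacing $X$ by $X^*$ if necessary, assume $(\psi,X\Omega) \neq 0$. Let $K$ be a finite component of $\mc{G}(\Gamma)$ or $\widehat{\mc{G}}(\Gamma)$, possibly a single site, and put $S = \prod_{u \in K} S_u$. Each bond of $\Gamma$ occurs in two of the factors or in none. Hence $S \in \mc{P}_{\Gamma^c}$, so $S$ commutes with $X$, and by~\eqref{eq:eigen}
\[
(\psi, X\Omega) = (S\psi, XS\Omega) = (-1)^{|K \cap \partial F|}\,(\psi, X\Omega).
\]
Thus $\partial F$ has an even number of sites in every finite component. It has an even number in each of the two graphs, so the same holds for the infinite component of either graph, if there is one. Pair up the sites of $\partial F$ within each component, and join each pair by a path in that component. The product $a \in \mc{P}_\Gamma$ of the string operators of these paths has $\partial a = \partial F$. By Lemma~\ref{lem:basis}, $\psi = \pm a\Omega$, and the sign can be absorbed into $a$.
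\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Let $X \in \mc{R}_{\Lambda^c}'$ and $Y \in \mc{R}_\Lambda'$. We claim that each vector $\psi$ in the basis of Lemma~\ref{lem:basis} satisfies
\begin{equation}\label{eq:term}
(\Omega, X\psi)(\psi, Y\Omega) = (\Omega, Y\psi)(\psi, X\Omega).
\end{equation}
We may assume that one of the two sides is non-zero. Then Lemmas~\ref{lem:geometry} and~\ref{lem:parity} give $a \in \mc{P}_\Lambda$ and $b \in \mc{P}_{\Lambda^c}$ with $\psi = a\Omega = b\Omega$. Write $a^2 = \varepsilon I$ with $\varepsilon = \pm 1$. Since $a$ and $b$ commute, $b\psi = ba\Omega = ab\Omega = a\psi = \varepsilon\Omega$. The unitary $b$ commutes with $X$ and the unitary $a$ commutes with $Y$, so
\begin{align*}
(\Omega, X\psi) &= (b\Omega, Xb\psi) = \varepsilon\,(\psi, X\Omega),\\
(\Omega, Y\psi) &= (a\Omega, Ya\psi) = \varepsilon\,(\psi, Y\Omega).
\end{align*}
This proves~\eqref{eq:term}. Summing over $\psi$, we obtain from Parseval's identity
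\begin{equation}\label{eq:vacuum}
(\Omega, [X,Y]\Omega) = 0 \qquad \text{for all } X \in \mc{R}_{\Lambda^c}',\ Y \in \mc{R}_\Lambda' .
\end{equation}

Now take any $a_1,a_2 \in \mc{P}_\Lambda$ and $b_1,b_2 \in \mc{P}_{\Lambda^c}$. By locality, $a_1^*Xa_2 \in \mc{R}_{\Lambda^c}'$ and $b_1^*Yb_2 \in \mc{R}_\Lambda'$, so~\eqref{eq:vacuum} yields
\[
(a_1b_1\Omega, [X,Y]\,a_2b_2\Omega) = (\Omega, [a_1^*Xa_2,\, b_1^*Yb_2]\,\Omega) = 0.
\]
The vectors in $\mc{P}_\Lambda\mc{P}_{\Lambda^c}\Omega$ span a dense subspace, hence $[X,Y] = 0$. Therefore $\mc{R}_{\Lambda^c}' \subset \mc{R}_\Lambda'' = \mc{R}_\Lambda$. The opposite inclusion is locality.
\end{proof}

This completes the proof of the main result. As a by-product, the property checked in Lemma~\ref{lem:geometry} turns out to be equivalent to duality. The obstruction is the one known for two disjoint cones~\cite{Naa13}, namely a string that closes up at infinity; see also the examples in~\cite{vLSW,AHD}.

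\begin{corollary}
A set $\Gamma \subset \bonds$ satisfies $\mc{R}_\Gamma = \mc{R}_{\Gamma^c}'$ if and only if $\Gamma$ and $\Gamma^c$ are essentially connected.
\end{corollary}
\begin{proof}
The proof above gives sufficiency. For necessity, since duality is symmetric in $\Gamma$ and $\Gamma^c$, suppose that $u$ and $v$ lie in different infinite components of one of the graphs of $\Gamma$. Follow these components from $u$ and $v$ until they leave $[-n,n]^2$, and connect the two ends outside this square. By Lemma~\ref{lem:basis} we can choose signs so that the resulting string operators $F_n$ all map $\Omega$ to the same unit vector $\psi$. Each element of $\mc{P}_{\Gamma^c}$ commutes with $F_n$ for large $n$, so a weak limit point $X$ of the $F_n$ lies in $\mc{R}_{\Gamma^c}'$, and $X\Omega = \psi$. But for $a \in \mc{P}_\Gamma$ the set $\partial a$ meets every component in an even number of sites, so $\partial a \neq \{u,v\}$. Hence $\psi \perp \mc{R}_\Gamma\Omega$, and $X \notin \mc{R}_\Gamma$.
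\end{proof}

\section{Distal split property}\label{sec:split}
The basis of excitations also shortens the construction of an intermediate Type~I factor. The unitary below is essentially that of~\cite[Sec.~4]{Naa12}, with coset representatives in place of a system of reference paths.

\begin{definition}\label{def:separated}
Two cones $\Lambda_1 \subset \Lambda_2$ are \emph{separated} if no star or plaquette contains both a bond of $\Lambda_1$ and a bond of $\Lambda_2^c$.
\end{definition}

\begin{theorem}
If $\Lambda_1 \subset \Lambda_2$ are separated cones, then $\mc{R}_{\Lambda_1} \subset \mc{N} \subset \mc{R}_{\Lambda_2}$ for some Type~I factor $\mc{N}$.
\end{theorem}
\begin{proof}
Let $a,a'$ range over $\mc{P}_{\Lambda_1}$ and $b,b'$ over $\mc{P}_{\Lambda_2^c}$. By separation, $\partial a$ and $\partial b$ are disjoint. Lemma~\ref{lem:basis} then gives $\omega(ab) = \omega(a)\omega(b)$: if $\partial a$ is empty we have $a\Omega = \pm\Omega$, and otherwise both sides vanish.

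The sets $\partial F$ form a group under symmetric difference, and the sets $\partial(ab)$ form a subgroup. Since $\mc{P}_\bonds = \mc{P}_{\Lambda_1}\mc{P}_{\Lambda_2^c}\mc{P}_{\Lambda_2\setminus\Lambda_1}$, we can choose coset representatives $\partial c_k$, $k \in J$, with $c_k \in \mc{P}_{\Lambda_2 \setminus \Lambda_1}$. By Lemma~\ref{lem:basis} the vectors $abc_k\Omega$ span a dense subspace, and
\[
(abc_k\Omega, a'b'c_l\Omega) = \delta_{kl}\,\omega(a^*a'b^*b') = \delta_{kl}\,(a\Omega,a'\Omega)(b\Omega,b'\Omega).
\]
So $U abc_k\Omega = a\Omega \otimes b\Omega \otimes \delta_k$ defines a unitary from $\mc{H}$ onto $\mc{H}_1 \otimes \mc{H}_2 \otimes \ell^2(J)$, where $\mc{H}_1$ and $\mc{H}_2$ are the closed spans of the $a\Omega$ and the $b\Omega$. It satisfies $UaU^* = a \otimes I \otimes I$ and $UbU^* = I \otimes b \otimes I$. The Type~I factor $\mc{N} = U^*(\alg{B}(\mc{H}_1) \otimes I \otimes I)U$ therefore contains $\mc{R}_{\Lambda_1}$ and is contained in $\mc{R}_{\Lambda_2^c}'$, which is $\mc{R}_{\Lambda_2}$ by Theorem~\ref{thm:dual}.
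\end{proof}

In~\cite{Naa12}, separation is phrased as a condition on the stars and plaquettes ``in'' $\Lambda_1 \cup \Lambda_2^c$. We have spelled out Definition~\ref{def:separated} because it is not enough to constrain only those that lie entirely in this set. To see this, let $\Lambda_2$ and $\Lambda_1$ come from the sectors $\{2x+y>0,\ y>0\}$ and $\{2x+y>1,\ y>3\}$, and call the maximum of $2x+y$ on a bond its height. The heights in a star or plaquette are three consecutive integers. One that meets both $\Lambda_1$ and $\Lambda_2^c$ thus contains a bond of height one, which lies in $\Lambda_2\setminus\Lambda_1$. So the weaker condition holds.

However, in the product of the star operators at $(-n,2n+1)$, $(-n-1,2n+1)$ and $(-n,2n)$ the bonds of height one cancel. For large $n$ this product is $a_nb_n$ with $a_n \in \mc{P}_{\Lambda_1}$ and $b_n \in \mc{P}_{\Lambda_2^c}$, where $a_n$ consists of three factors $\sigma^x_j$. The sets $\partial a_n$ are non-empty and move off to infinity, so $a_n \to 0$ weakly by Lemma~\ref{lem:basis}. An intermediate Type~I factor would place the $a_n$ and the $b_n$ on different tensor factors of $\mc{H}$. This would force $a_nb_n \to 0$ weakly, whereas $a_nb_n\Omega = \Omega$.

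\end{document}
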